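\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GI}{\textsc{GraphIsomorphism}\xspace}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Lasserre Lower Bound\\ for Isomorphism of Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Codenotti, Schoenebeck and Snook showed that $\Omega(n)$ levels of the Lasserre hierarchy do not solve Graph Isomorphism, even on expanders. We give a short direct proof for the same graphs, the Cai-F\"urer-Immerman graphs over a random 3-regular graph on $n$ vertices. The vectors are given by a formula, and their feasibility comes down to the fact that three sets, each holding less than a third of the edges, cannot cover all the edges. The only outside result used is that random 3-regular graphs expand. We obtain level $0.03n$, where the original paper prints $0.06n$. That figure comes from two numerical errors, and we show that it would imply a new lower bound on the cutwidth of 3-regular graphs.
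\end{abstract}

\section{Introduction}

We reprove the main theorem of Codenotti, Schoenebeck and Snook~\cite{CSS14}. It says that the two graphs which the Cai-F\"urer-Immerman (CFI) construction~\cite{CFI92} builds from a random 3-regular graph are non-isomorphic even without their colors, are expanders, and are not told apart by a linear number of levels of the Lasserre hierarchy.

Although \GI can now be solved in quasipolynomial time~\cite{Babai16}, this theorem remains the basic limit on what semidefinite programming can do for the problem. Expanders are a natural test case, because expansion helps the Lasserre hierarchy on many other problems and also helps in testing isomorphism of strongly regular graphs~\cite{Spielman96}.

The proofs of a linear lower bound that we know follow one of two routes. The first translates isomorphism into parity equations and then uses the lower bound of Grigoriev~\cite{Grigoriev01} and Schoenebeck~\cite{S08}, which is built on bounded-width derivations. This is the route of~\cite{CSS14}, of the independent work of O'Donnell, Wright, Wu and Zhou~\cite{OWWZ14}, and of Berkholz and Grohe~\cite{BG15}. The second shows that the Weisfeiler-Leman algorithm simulates the Lasserre hierarchy, as in Atserias and Fijalkow~\cite{AF23} and Roberson and Seppelt~\cite{RS24}, and then uses the pebble game of~\cite{CFI92}. The expansion of the CFI graphs needs a separate argument, which in~\cite{CSS14} passes through two auxiliary graph operations and a case analysis.

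Our proof needs no derivations, width parameters, games or simulation theorems. It has two ingredients. First, the usual parity system has a variable on each edge of the base graph and an equation at each vertex, and we do the opposite: we choose an automorphism of the gadget at each vertex. Every choice is then a true bijection between the two graphs, and only one equation per edge is left to enforce. Second, a set of edges and its complement make contradictory demands on the same character, and we obey the smaller of the two. This defines the pseudo-expectation outright, and one short claim gives both its positivity and the edge equations. Non-isomorphism and expansion each follow quickly from the observation that the gadget is a subdivided $K_4$.

\paragraph{The Constant}
We prove the theorem as stated in~\cite{CSS14} with one exception: its level is printed as $0.06n$, and we reach $0.03n$. The printed value is not established there. It relies on the assertion that a random 3-regular graph $G$ has expansion $\Ex(G)>0.54$, whereas all large 3-regular graphs have expansion at most $1/3+o(1)$~\cite{MP06}. It also drops a factor of two. The lemmas of~\cite{CSS14} give level $\Ex(G)\,n/18$, which is $0.03n$ even at $0.54$, and about $0.011n$ at the best known expansion bound. Our level is $\Ex(G)\,n/(6+2\Ex(G))-O(1)$, whose coefficient is always larger and would exceed $0.07$ at $0.54$. We neither prove nor refute the value $0.06n$. Appendix~\ref{app:level} shows that it would improve the best lower bound we know on the cutwidth of random 3-regular graphs.

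\paragraph{Related Results}
Several of the ideas below are borrowed. Giving one coordinate to each class of characters, with signs measured from a representative, is the device of~\cite{Grigoriev01,S08}. Substituting local indicator functions for the isomorphism variables appears in~\cite{CSS14,OWWZ14,BG15}. Preferring the small side of a cut is a standard idea for Tseitin formulas on expanders (see~\cite{BW01}), and the property that three small sides do not cover the graph is the tangle axiom of Robertson and Seymour~\cite{RS91}. The parity count behind non-isomorphism is from~\cite{CFI92}. Chen, Flum and Liu~\cite{CFL25} treat uncolored CFI graphs over general base graphs, and also make use of the short cycles inside a gadget.

\section{Background and Notation}

\paragraph{Graphs}
Graphs are finite and simple. Throughout, $G=(V,E)$ is 3-regular with $n$ vertices, so $|E|=3n/2$, and $E(v)$ is the set of three edges at $v$. The \emph{expansion} $\Ex(H)$ of a graph $H$ is the least value of $c(S)/\min\{|S|,|V(H)\setminus S|\}$ over nonempty proper subsets $S\subset V(H)$, where $c(S)$ counts the edges leaving $S$. The \emph{parity} of $f:E\to\F_2$ is $\sum_e f(e)$.

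\paragraph{Probability}
A random 3-regular graph is uniform among those on $n$ labeled vertices, with $n$ even. ``With high probability'' means with probability $1-o(1)$.

\begin{theorem}[Kostochka and Melnikov~\cite{KM93}; see also {\cite[Section 2]{KW14}}]\label{thm:random}
With high probability, a random 3-regular graph has expansion at least $1/5$.
\end{theorem}

Their constant is $1/4.95$. The simpler bound $2/11$ of Bollob\'as~\cite{Bollobas88} would serve as well, giving level $n/35-2$ and expansion above $0.01$ in Theorem~\ref{thm:main}.

\paragraph{Fourier Analysis}
Let $\Gamma_v$ be the group of the four vectors $a\in\F_2^{E(v)}$ of even weight, and let $\Gamma=\prod_{v\in V}\Gamma_v$. The \emph{characters} of $\Gamma$, that is, the homomorphisms $\Gamma\to\{\pm1\}$, form a basis of the real functions on $\Gamma$. Each is a product of characters of the groups $\Gamma_v$, and its \emph{degree} is the number of nontrivial factors. Degree is subadditive under products. Let $P_d$ be the span of the characters of degree at most $d$. It contains every function of $x\in\Gamma$ that depends on at most $d$ of the coordinates $x_v$.

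\subsection{The Lasserre Relaxation of \GI}

Let $X$ and $X'$ be colored graphs with adjacency matrices $A$ and $B$. We write a pair in $V(X)\times V(X')$ as $i\to i'$. A set of pairs is a \emph{partial isomorphism} if it is an injective partial map that preserves colors, adjacency and non-adjacency.

A solution at \emph{level $r$} consists of a vector $\vv_\sigma$ for each set $\sigma$ of at most $r+1$ pairs, equal to zero unless $\sigma$ is a partial isomorphism. For all vertices $i,j$ of $X$ and $k'$ of $X'$, and all sets $\sigma,\tau$ of at most $r$ pairs, we require:
\begin{subequations}
\begin{align}
&\|\vv_\emptyset\|=1, \label{l1}\\
&\textstyle\sum_{i',j'}\langle \vv_{i\to i'},\vv_{j\to j'}\rangle B_{i'j'}=A_{ij}, \label{l2}\\
&\langle \vv_\sigma,\vv_\tau\rangle \text{ depends only on $\sigma\cup\tau$, and is $0$ unless $\sigma\cup\tau$ is a partial isomorphism}, \label{l3}\\
&\textstyle\vv_\sigma=\sum_{i'}\vv_{\sigma\cup\{i\to i'\}}, \label{l4}\\
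&\textstyle\vv_\sigma=\sum_{k}\vv_{\sigma\cup\{k\to k'\}}. \label{l5}
\end{align}
\end{subequations}
These are the five constraints of~\cite{CSS14}, with the vanishing conditions made explicit. A solution remains a solution when the colors are erased.

\subsection{The Cai-F\"urer-Immerman Graphs}

\begin{definition}
For $f:E\to\F_2$, the graph $X_f(G)$ has a ten-vertex \emph{gadget} for each $v\in V$, consisting of
\begin{itemize}
\item four \emph{middle vertices} $(v,a)$ with $a\in\Gamma_v$, colored $v$;
\item six \emph{edge vertices} $(v,e,b)$ with $e\in E(v)$ and $b\in\F_2$, colored $(v,e)$;
\item an edge from $(v,a)$ to $(v,e,a(e))$ for all $a\in\Gamma_v$ and $e\in E(v)$.
\end{itemize}
For each edge $e=uv$ of $G$ there are also two \emph{links}, which join $(u,e,b)$ to $(v,e,b')$ when $b+b'=f(e)$. Erasing the colors gives the graph $Y_f(G)$.
\end{definition}

\begin{remark}\label{rem:K4}
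Two distinct vectors of $\Gamma_v$ agree in exactly one coordinate. So a gadget is a $K_4$ on the middle vertices with each edge subdivided once. In particular it is connected, and each of its edges lies on a 6-cycle.
\end{remark}

\section{The Lower Bound for Graph Isomorphism}

\begin{theorem}\label{thm:main}
Let $G$ be a random 3-regular graph on $n$ vertices, and let $f,g:E\to\F_2$ have different parities. Then
\begin{itemize}
\item $Y_f(G)\not\cong Y_g(G)$,
\end{itemize}
and with high probability, for all such $f$ and $g$ at once:
\begin{itemize}
\item constraints \eqref{l1}--\eqref{l5} for $X_f(G)$ and $X_g(G)$ have a solution at every level $1\le r\le n/32-2$, and in particular at level $\lfloor 0.03n\rfloor$;
\item $X_f(G)$ and $X_g(G)$ have expansion at least $1/80>0.01$.
\end{itemize}
\end{theorem}

Each item comes from a deterministic lemma about a 3-regular graph $G$.

\begin{lemma}\label{lem:noniso}
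If $Y_f(G)\cong Y_g(G)$, then $f$ and $g$ have the same parity.
\end{lemma}

\begin{lemma}\label{lem:lasserre}
Suppose that $\Ex(G)\ge h>0$, and that $r\ge1$ is an integer with $r+1<hn/(6+2h)$. Then for all $f$ and $g$, level $r$ has a solution for $X_f(G)$ and $X_g(G)$.
\end{lemma}

\begin{lemma}\label{lem:expansion}
If $\Ex(G)\ge h>0$, then $\Ex(X_f(G))\ge h/(15+5h)$ for every $f$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:noniso} gives the first item. By Theorem~\ref{thm:random}, with high probability the other two lemmas apply with $h=1/5$. Then $h/(6+2h)=1/32$ and $h/(15+5h)=1/80$.
\end{proof}

The rest of the paper proceeds as follows.
\begin{itemize}
\item Section~\ref{sec:noniso} proves Lemma~\ref{lem:noniso}.
\item Sections~\ref{sec:bijections}--\ref{sec:vectors} construct the vectors of Lemma~\ref{lem:lasserre}, and Section~\ref{sec:verify} checks them.
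\item Section~\ref{sec:expansion} proves Lemma~\ref{lem:expansion}.
\end{itemize}

\subsection{Nonisomorphism of the Uncolored Graphs}\label{sec:noniso}

\noindent\textbf{Lemma~\ref{lem:noniso}} (Restated). \emph{If $Y_f(G)\cong Y_g(G)$, then $f$ and $g$ have the same parity.}

\begin{proof}
No link lies on a 6-cycle. Indeed, a cycle that uses a link uses at least two, and it spends at least two gadget edges between consecutive links. A 6-cycle would thus consist of the two links over a single edge $e=uv$ and two gadget paths of length two. But $(v,e,0)$ and $(v,e,1)$ have no common neighbor.

By Remark~\ref{rem:K4}, the links are therefore exactly the edges on no 6-cycle. Hence an isomorphism maps links to links, gadgets to gadgets, and middle vertices (those on no link) to middle vertices.

Choose one middle vertex $(v,a_v)$ in each gadget of $Y_f(G)$, and count the links whose two ends are both adjacent to chosen vertices. Over $e=uv$ there is one such link if $a_u(e)+a_v(e)=f(e)$, and none otherwise. Each $a_v$ has even weight, so modulo 2 the count is
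\[
\sum_{e=uv}\bigl(1+f(e)+a_u(e)+a_v(e)\bigr)=|E|+\sum_e f(e).
\]
An isomorphism carries this choice to a choice in $Y_g(G)$ with the same count, so the parities agree.
\end{proof}

\subsection{Bijections from Gadget Automorphisms}\label{sec:bijections}

Until the end of Section~\ref{sec:verify}, fix $G,h,r,f,g$ as in Lemma~\ref{lem:lasserre}, and put $d=r+1$. Let $A$ and $B$ be the adjacency matrices of $X_f(G)$ and $X_g(G)$.

Each $x\in\Gamma$ defines a color-preserving bijection $\pi_x:V(X_f(G))\to V(X_g(G))$ by
\[
(v,a)\mapsto(v,a+x_v),\qquad (v,e,b)\mapsto(v,e,b+x_v(e)).
\]
It is an isomorphism on each gadget. It maps the links over $e=uv$ to links whenever the sign
\[
s_e(x)=(-1)^{x_u(e)+x_v(e)+f(e)+g(e)}
\]
equals $1$. Call a function on $\Gamma$ \emph{null} if, for some edge $e$, it vanishes wherever $s_e=1$. For a set of pairs $\sigma$, let $\one_\sigma(x)$ be $1$ if $\pi_x(i)=i'$ for all pairs $i\to i'$ in $\sigma$, and $0$ otherwise. Then $\one_\sigma\in P_{|\sigma|}$ and $\one_\sigma\one_\tau=\one_{\sigma\cup\tau}$.

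\begin{claim}\label{cl:null}
For all vertices $i,j$, the function $q_{ij}(x)=B_{\pi_x(i)\pi_x(j)}-A_{ij}$ is null and lies in $P_2$. If $\sigma$ is not a partial isomorphism, then $\one_\sigma$ is null.
\end{claim}

\begin{proof}
The function $q_{ij}$ depends on at most two coordinates. It is identically zero unless $i=(u,e,b)$ and $j=(v,e,b')$ for an edge $e=uv$, and in that case it vanishes wherever $s_e=1$.

If $\one_\sigma$ is not identically zero, then $\sigma$ is a restriction of some $\pi_x$, so it is an injective map that preserves colors. It must then fail to preserve the adjacency or non-adjacency of some $i$ and $j$. So $\one_\sigma$ vanishes wherever $q_{ij}$ does.
\end{proof}

\subsection{Edge Sets with Few Boundary Vertices}

The \emph{boundary} $\partial F$ of $F\subseteq E$ is the set of vertices that meet both $F$ and $E\setminus F$. Call $F$ \emph{small} if $|F|<|E|/3=n/2$.

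\begin{claim}\label{cl:small}
If $|\partial F|\le 2d$, then $F$ or $E\setminus F$ is small.
\end{claim}

\begin{proof}
Let $U$ be the set of vertices with at least two edges in $F$. Complementing $F$ complements $U$ and preserves $\partial F$, so assume that $|U|\le n/2$.

At each boundary vertex, exactly one of the three edges is in the minority. An edge leaving $U$ is the minority edge at its outer end if it lies in $F$, and at its inner end if it does not. So at most $2d$ edges leave $U$, which gives $|U|\le 2d/h$. A vertex outside $U$ either meets no edge of $F$, or meets one and lies in $\partial F$. Hence
\[
2|F|\le 3|U|+|\partial F|\le (6/h+2)\,d<n. \qedhere
\]
\end{proof}

\subsection{The Vectors}\label{sec:vectors}

For $F\subseteq E$, define the character
\[
\chi_F(x)=\prod_{e=uv\in F}(-1)^{x_u(e)+x_v(e)}.
\]
Since $\chi_F\chi_{F'}=\chi_{F\triangle F'}$, these characters form a group $K$. The factor of $\chi_F$ at $v$ is trivial exactly when $F$ contains none or all of $E(v)$. So $\chi_F$ has degree $|\partial F|$. As $G$ is connected, $\chi_F=1$ exactly when $F$ is $\emptyset$ or $E$. In particular $\chi_F=\chi_{E\setminus F}$, and distinct small sets have distinct characters.

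\begin{definition}\label{def:vectors}
Let $L$ be the linear functional on real functions on $\Gamma$ given by
\[
L(\chi_F)=(-1)^{\sum_{e\in F}(f(e)+g(e))}\ \text{ for small $F$},\qquad L(\chi)=0\ \text{ for every other character $\chi$}.
\]
In each coset $C$ of $K$ that contains a character of degree at most $d$, fix one such character $\rho_C$. With coordinates indexed by these cosets, put
\[
\Phi(p)=\bigl(L(\rho_C\,p)\bigr)_C\ \text{ for } p\in P_d,\qquad \vv_\sigma=\Phi(\one_\sigma)\ \text{ for } |\sigma|\le d.
\]
\end{definition}

\section{Proof that the Constraints Hold}\label{sec:verify}

\noindent\textbf{Lemma~\ref{lem:lasserre}} (Restated). \emph{Suppose that $\Ex(G)\ge h>0$, and that $r\ge1$ is an integer with $r+1<hn/(6+2h)$. Then for all $f$ and $g$, level $r$ has a solution for $X_f(G)$ and $X_g(G)$.}

\medskip
The main point is that $L$ is multiplicative in low degree.

\begin{claim}\label{cl:mult}
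Let $\chi\in K$ and let $\psi$ be any character. If $\chi$, $\psi$ and $\chi\psi$ have degree at most $2d$, then $L(\chi\psi)=L(\chi)L(\psi)$.
\end{claim}

\begin{proof}
If $\psi\notin K$, both sides are zero. Otherwise, by Claim~\ref{cl:small}, the three characters are $\chi_{F_1},\chi_{F_2},\chi_{F_3}$ for small sets $F_1,F_2,F_3$. Their product is $1$, so $F_1\triangle F_2\triangle F_3$ is $\emptyset$ or $E$. Three small sets cannot cover $E$. Hence $F_3=F_1\triangle F_2$, and the signs multiply.
\end{proof}

\begin{claim}\label{cl:L}
\textup{(a)} $\langle\Phi(p),\Phi(q)\rangle=L(pq)$ for all $p,q\in P_d$.
\quad\textup{(b)} $L(p)=0$ for every null $p\in P_{2r}$.
\end{claim}

\begin{proof}
(a) By bilinearity we may take $p$ and $q$ to be characters of degree at most $d$. The vector $\Phi(p)$ is zero outside the coordinate of the coset of $p$. So if $p$ and $q$ lie in different cosets, both sides are zero. If both lie in $C$, then Claim~\ref{cl:mult} gives $L(\rho_Cp)L(\rho_Cq)=L(pq)$.

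(b) The sign $s_e$ is $\pm\chi_{\{e\}}$, a multiple of a character of degree 2, and $L(s_e)=1$ because $\{e\}$ is small. Since $2r+2=2d$, Claim~\ref{cl:mult} and linearity give $L(s_ep)=L(p)$ for all $p\in P_{2r}$. If $p$ vanishes wherever $s_e=1$, then $s_ep=-p$, and so $L(p)=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lasserre}]
By Claim~\ref{cl:L}(a), whenever $|\sigma|,|\tau|\le r+1$ we have
\[
\langle\vv_\sigma,\vv_\tau\rangle=L(\one_{\sigma\cup\tau}).
\]
By Claims~\ref{cl:null} and~\ref{cl:L}(b), this is zero if $\sigma\cup\tau$ has at most $2r$ pairs and is not a partial isomorphism. That proves \eqref{l3}. Taking $\tau=\sigma$, and using $r+1\le 2r$, it also shows that $\vv_\sigma=0$ unless $\sigma$ is a partial isomorphism.

Constraint \eqref{l1} says that $L(1)=1$, which holds because $\emptyset$ is small. The left side of \eqref{l2} is
\[
L\Bigl(\sum_{i',j'}\one_{i\to i'}\one_{j\to j'}B_{i'j'}\Bigr)=L(A_{ij}+q_{ij})=A_{ij},
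\]
again by Claims~\ref{cl:null} and~\ref{cl:L}(b). Finally, every $\pi_x$ is a bijection, so
\[
\one_\sigma=\sum_{i'}\one_{\sigma\cup\{i\to i'\}}=\sum_k\one_{\sigma\cup\{k\to k'\}}.
\]
Applying the linear map $\Phi$ gives \eqref{l4} and \eqref{l5}.
\end{proof}

\section{Expansion of $X_f(G)$}\label{sec:expansion}

\noindent\textbf{Lemma~\ref{lem:expansion}} (Restated). \emph{If $\Ex(G)\ge h>0$, then $\Ex(X_f(G))\ge h/(15+5h)$ for every $f$.}

\begin{proof}
Let $S$ be a nonempty proper set of vertices of $X_f(G)$, with $c$ edges leaving it. Partition $V$ into $V_1$, $V_0$ and $M$, according to whether the gadget lies inside $S$, lies outside $S$, or is split by $S$. After complementing $S$ if necessary, $|V_1|\le n/2$.

Let $t$ be the number of edges of $G$ between $V_1$ and $V_0$. Each of them has both of its links cut. Each split gadget has at least two edges cut, since by Remark~\ref{rem:K4} it is connected and has no bridge. Thus $c\ge 2t+2|M|$. The expansion of $G$ gives $h|V_1|\le t+3|M|\le 3c/2$. Therefore
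\[
\min\{|S|,|V(X_f(G))\setminus S|\}\le|S|\le 10|V_1|+10|M|\le(15/h+5)\,c. \qedhere
\]
\end{proof}

\appendix
\section{Additional Remarks on the Level}\label{app:level}

This appendix is not used in the proof of Theorem~\ref{thm:main}. It explains what the level $0.06n$ would entail. The \emph{cutwidth} of $G$ is the least $w$ for which $V$ can be ordered so that at most $w$ edges leave each initial segment. The following is a CFI counterpart of the result in~\cite{RS24} that level $r$ determines homomorphism counts from graphs of pathwidth below $2r$.

\begin{proposition}\label{prop:upper}
Let $G$ have cutwidth $w$, and let $f$ and $g$ have different parities. If $2r\ge w+4$, then level $r$ has no solution for $X_f(G)$ and $X_g(G)$.\footnote{In~\cite{CSS14}, constraint \eqref{l3} is imposed only on partial isomorphisms and has no vanishing clause, but all unions that are not injective maps count as equal. This changes the level by at most one. Expanding $\vv_\emptyset$ by \eqref{l4} in $\|\vv_{i\to i'}\|^2=\langle\vv_{i\to i'},\vv_\emptyset\rangle$ shows that the common inner product for those unions is $0$. Then, if $|\sigma|,|\tau|<r$ and a pair $i\to i'$ of $\sigma$ conflicts with $\tau$, expanding $\vv_\tau$ at $i$ gives $\langle\vv_\sigma,\vv_\tau\rangle=0$.}
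\end{proposition}

\begin{proof}
Suppose there is a solution. For $|\sigma|,|\tau|\le r$, give $\sigma\cup\tau$ the weight $\langle\vv_\sigma,\vv_\tau\rangle$. By \eqref{l1}, \eqref{l3} and \eqref{l4}, for each set $I$ of at most $2r$ vertices these weights form a signed measure of total mass $1$ on the partial isomorphisms with domain $I$. The measures are consistent under restriction. When a partial isomorphism is defined at $(v,e,0)$, write the image as $(v,e,y_{v,e})$.

Fix an ordering of $V$ of width $w$. For an initial segment $U$, let $I_U$ consist of the vertices $(u,e,0)$ with $u\in U$ and $e$ leaving $U$. Let $m(U)$ be the integral of $\prod_{(u,e,0)\in I_U}(-1)^{y_{u,e}}$.

Let $v$ be the next vertex in the ordering. Adding $(v,0)$ and its three neighbors to $I_U$ gives a set of at most $2r$ vertices that contains $I_{U\cup\{v\}}$. Every partial isomorphism on this set satisfies $\sum_{e\in E(v)}y_{v,e}=0$. It also satisfies $y_{u,e}+y_{v,e}=f(e)+g(e)$ for each edge $e=uv$ with $u\in U$. Hence
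\[
m(U\cup\{v\})=m(U)\prod_{e=uv,\ u\in U}(-1)^{f(e)+g(e)}.
\]
Running through the ordering gives $m(V)=-m(\emptyset)$. But $I_V=I_\emptyset=\emptyset$, so both values are $1$, a contradiction.
\end{proof}

A solution at level $0.06n$ would therefore show that random 3-regular graphs have cutwidth at least $0.12n-O(1)$. The best lower bound we know is $0.103295n$, from the bisection bound of Lichev and Mitsche~\cite{LM23}. In the other direction, a recent preprint of Gaspers~\cite{Gaspers26} bounds the cutwidth of every 3-regular graph by $0.13983n+o(n)$. Given that bound, the last level with a solution lies, with high probability, between $0.03n$ and $0.07n$.

\end{document}
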